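\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\tf}{t_{\mathbf{f}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\dG}{\operatorname{div}_{\Gamma}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1 :}}

\begin{document}
\title{\textbf{Shape Differentiability and Hadamard Formula for\\ the Steady Boltzmann Equation in Non-Convex Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
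\maketitle

\begin{abstract}
Gradient methods for the design of bodies in a rarefied gas presuppose that the Boltzmann solution can be differentiated with respect to the domain, although the solution is discontinuous along rays which graze the body. Consider a non-degenerate steady solution of any amplitude for hard spheres in a bounded $C^2$ domain, under diffuse and in-flow boundary conditions. We prove that it continues to all nearby domains, that it depends on the domain Lipschitz continuously in $L^1$, and that drag, torque and heat flux are $C^1$ functions of the shape. We obtain a boundary formula for their derivatives. It contains a curvature term which is carried by the jump on the grazing rays.
\end{abstract}

\section{Introduction}
A steady flow of hard spheres in a region $\Omega\subset\R^3$ is described by a distribution $F(x,v)\geq0$ which solves
\begin{equation}
v\cdot\nabla_xF=Q(F,F),\qquad (x,v)\in\Omega\times\R^3. \label{boltzmann}
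\end{equation}
Here $Q(f_1,f_2)=Q_+(f_1,f_2)-\nu(f_1)f_2$, where
\[
Q_+(f_1,f_2)(v)=\int_{\R^3}\int_{\mathbb{S}^2}|(v-u)\cdot\omega|f_1(u')f_2(v')\,d\omega du,\qquad
\nu(f)(v)=2\pi\int_{\R^3}|v-u|f(u)\,du,
\]
and $u'=u+[(v-u)\cdot\omega]\omega$, $v'=v-[(v-u)\cdot\omega]\omega$.

Let $n$ be the outward normal. We write $\gamma=\partial\Omega\times\R^3$, $\gamma_\pm=\{\pm n\cdot v>0\}$ and $\gamma_0=\{n\cdot v=0\}$. The components of $\partial\Omega$ are divided into a wall $\Gamma$ and an open part $\Gamma^o$, either of which may be empty. On $\gamma_-$ we impose the following.

\smallskip\noindent 1. \textbf{Diffuse reflection on $\Gamma$}, with a wall temperature $T(x)>0$ :
\[
F(x,v)=M(x,v)\,\Phi(F)(x),\qquad M=\frac{e^{-|v|^2/2T(x)}}{2\pi T(x)^2},\qquad \Phi(F)=\int_{n\cdot v>0}F\,n\cdot v\,dv .
\]
2. \textbf{In-flow on $\Gamma^o$} : $F(x,v)=H(x,v)$, with a given $H>0$.

\smallskip\noindent We put $H=0$ near $\Gamma$ and $M=0$ near $\Gamma^o$, so that both conditions read
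\begin{equation}
F=B\equiv H+M\rho\ \text{ on }\gamma_-,\qquad \rho=\Phi(F)\ \text{ on }\Gamma. \label{bc}
\end{equation}
If $\Gamma^o=\emptyset$ we also prescribe the mass $\iint F=m$ and set $\kappa=1$. Otherwise $\kappa=0$.

Our aim is to differentiate $F$, and the forces which it exerts, with respect to $\Omega$. A gas which surrounds a body always fills a non-convex domain, so no convexity can be assumed.

\subsection{Domain}
Fix a closed ball $\DD$. We consider connected domains
\[
\Omega_\psi=\{x\in\DD:\psi(x)<0\},\qquad \psi\in C^2(\DD),\quad \psi>0\text{ on }\partial\DD,\quad\nabla\psi\neq0\text{ on }\{\psi=0\}.
\]
These $\psi$ form an open subset of $C^2(\DD)$, and every bounded $C^2$ domain arises in this way. A variation $\dot\psi$ moves the boundary with the \textbf{normal velocity}
\[
\delta=-\dot\psi/|\nabla\psi| .
\]
Fix $a>0$ and let
\[
\lv=(1+|v|^2)^{1/2},\quad w(v)=e^{a|v|^2/2},\quad \BB_R=\{f(v):|f|\leq R\lv^{-1}w^{-2}\},\quad \|f\|_w=\iint w|f|\,dxdv .
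\]
The functions $M,H$ are given on $\DD\times\R^3$ and do not change with the domain. We assume that $M,H,\nabla_xM,\nabla_xH$ are continuous and take values in some $\BB_R$. For small $a$ this allows any $T\in C^1$ and any Maxwellian stream.

\subsection{Grazing Set and Non-Degenerate Solutions}
For $x\in\bar\Omega$ and $v\neq0$ the exit times and the backward exit position are
\[
\tb(x,v)=\sup\big(\{0\}\cup\{t>0:x-sv\in\Omega\text{ for }0<s<t\}\big),\qquad \tf(x,v)=\tb(x,-v),\qquad \xb=x-\tb v .
\]
\begin{definition}
The \textbf{grazing set} $\GG$ is the closed set of $(x,v)\in\bar\Omega\times\R^3$ such that $v=0$ or the line $x+\R v$ is tangent to $\partial\Omega$ at some point. The \textbf{concavity} at $(x,v)\in\gamma_0$ is
\[
\mathfrak{k}(x,v)=\max\{0,-v\cdot\nabla^2\psi(x)v\}/|\nabla\psi(x)| .
\]
\end{definition}
The solution of $v\cdot\nabla_xF+\nu F=S$ with $F=B$ on $\gamma_-$ is
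\begin{equation}
\T(S,\nu,B)(x,v)=B(\xb,v)e^{-\int_0^{\tb}\nu(x-sv,v)ds}+\int_0^{\tb}S(x-tv,v)e^{-\int_0^t\nu(x-sv,v)ds}dt. \label{T}
\end{equation}
The same formula along the forward ray defines the solution $G=\T^*(\Sigma,\nu,g)$ of $-v\cdot\nabla_xG+\nu G=\Sigma$ with $G=g(x)$ on $\gamma_+$. We use these formulas also on $\gamma_0$. Where $\mathfrak{k}>0$ we have $\tb>0$, so $F$ is the value brought by the tangent ray and $F-B$ is the jump created at the point of contact.

\begin{definition}
A \textbf{solution} is a function $F$ which satisfies (\ref{boltzmann}) in distributions, (\ref{bc}) in the sense of traces, and the mass condition if $\kappa=1$, such that $F(x,\cdot)\in\BB_R$ for some $R$ and $\inf_{\Omega\times\{|v|\leq L\}}F>0$ for every $L$. Let
\[
Kf=2Q_+(F,f)-\nu(f)F .
\]
The solution is \textbf{non-degenerate} if the linearized problem
\begin{equation}
v\cdot\nabla_xf+\nu(F)f=Kf,\qquad f|_{\gamma_-}=M\Phi(f),\qquad \kappa\iint f=0 \label{linearized}
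\end{equation}
has no non-zero solution $f\in C(\bar\Omega;L^1(\R^3))$ with values in some $\BB_R$.
\end{definition}
By Lemma \ref{continuous} below, $Q_+(F,F)$, $\nu(F)$ and $\rho$ are continuous for every solution. We always take the representative of $F$ given by (\ref{T}).

\subsection{Main Result}
\begin{theorem}[Lipschitz Dependence on the Domain]\label{lipschitz}
Let $F_0$ be a non-degenerate solution in $\Omega_{\psi_0}$. There are a ball $\mathcal{U}\subset C^2(\DD)$ around $\psi_0$ and solutions $F_\psi$ in $\Omega_\psi$, $\psi\in\mathcal{U}$, with values in a fixed $\BB_R$, such that $F_{\psi_0}=F_0$ and $(\psi,x)\mapsto F_\psi(x,\cdot)\in L^1(\R^3)$ is continuous for $x\in\bar\Omega_\psi$. Two such families coincide near $\psi_0$. If $F_\psi$ is extended by zero, then
\begin{equation}
\|F_{\psi'}-F_\psi\|_w\leq C\|\psi'-\psi\|_{C^1}\qquad\text{for }\psi,\psi'\in\mathcal{U}. \label{lip}
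\end{equation}
\end{theorem}

For a continuous $\varphi$ on $\DD\times\R^3$ with $|\varphi|\leq Cw$ we define
\[
J_\varphi(\psi)=\iint_{\Omega_\psi\times\R^3}F_\psi\,\varphi\,dxdv .
\]
If $\chi(v)$ is $v_i$ or $|v|^2/2$ and $\eta\in C^1(\DD)$, the conservation laws give $\int_\gamma\eta\chi F_\psi\,n\cdot v\,dvdS=J_{\chi v\cdot\nabla\eta}(\psi)$. Hence the force, the torque and the heat flux on each body are of this form. The \textbf{adjoint problem} for $J_\varphi$ is
\begin{equation}
-v\cdot\nabla_xG+\nu(F)G=K^*G+\varphi-\lambda,\quad G|_{\gamma_+}=g\equiv\int_{n\cdot v<0}GM|n\cdot v|\,dv,\quad \lambda=\kappa\int_\Gamma g\,dS, \label{adjoint}
\end{equation}
where $K^*$ is the transpose of $K$ for the measure $dv$. It is solved in Section 4.2.

\begin{theorem}[Hadamard Formula]\label{hadamard}
Under the assumptions of Theorem \ref{lipschitz}, $J_\varphi$ is continuously Fr\'echet differentiable on $\mathcal{U}$. Let $F=F_\psi$, let $G$ solve (\ref{adjoint}), and define the continuous tangent fields on $\Gamma$
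\[
j=\int_{\R^3}Fv\,dv,\qquad j^*=\int_{n\cdot v<0}M(G-g)v\,dv .
\]
Then $\nabla_\Gamma\rho$ and $\dG(\delta j)$ are finite measures on $\Gamma$, and
\begin{eqnarray}
J_\varphi'(\psi)\dot\psi&=&\int_{\partial\Omega}\delta\Big\{\int_{\R^3}\big[F(\varphi-\lambda)+Q(F,F)G\big]dv-\int_{n\cdot v<0}v\cdot(\nabla_xH+\rho\nabla_xM)(G-g)\,dv\Big\}dS\notag\\
&&-\int_\Gamma\delta j^*\cdot\nabla_\Gamma\rho-\int_\Gamma g\,\dG(\delta j)+\int_{\partial\Omega}\delta\int_{n\cdot v=0}\mathfrak{k}\,(F-B)(G-g)\,dv\,dS. \label{formula}
\end{eqnarray}
In the last term $dv$ is the area on the tangent plane.
\end{theorem}

By (\ref{lip}), the map $\varphi\mapsto J'_\varphi(\psi)\dot\psi$ defines a finite measure $\dot F$ on $\bar\Omega\times\R^3$, the \textbf{shape derivative} of $F$. The next theorem identifies its part on the null set $\GG$. It also shows that the topologies in Theorems \ref{lipschitz} and \ref{hadamard} cannot be replaced by $L^p$, $p>1$, and by strong $L^1$ respectively.

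\begin{theorem}[Singular Part of the Shape Derivative]\label{singular}
For every compactly supported continuous $\varphi$,
\begin{equation}
\int_\GG\varphi\,d\dot F=\int_{\partial\Omega}\delta\int_{n\cdot v=0}\mathfrak{k}\,(F-B)\int_0^{\tf}\varphi(x+tv,v)e^{-\int_0^t\nu(F)(x+sv,v)ds}\,dt\,dv\,dS. \label{sing}
\end{equation}
If $\delta\mathfrak{k}(F-B)\neq0$ on a subset of $\gamma_0$ of positive measure, then at $\tau=0$ the map $\tau\mapsto F_{\psi+\tau\dot\psi}$ is not differentiable in $L^1_{loc}(\Omega\times\R^3)$, and it is not Lipschitz in $L^p_{loc}(\Omega\times\R^3)$ for any $p>1$.
\end{theorem}

Non-degeneracy is the usual condition which excludes a bifurcation point. It involves no smallness. We verify it near equilibrium at any Knudsen number, and near free molecular flow at any Mach number.

\begin{proposition}\label{examples}
1. Let $\frac14<a<\frac12$ and $\mu=ce^{-|v|^2/2}$, $c>0$, with mass $m$ if $\kappa=1$. If $\sup_\Gamma|T-1|$ and $\sup_{\Gamma^o\times\R^3}\lv w^2|H-\mu|$ are small, there is a non-degenerate solution near $\mu$.
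\newline 2. Assume that $\Gamma^o\neq\emptyset$, and that for each $x\in\Gamma$ the set $\{v:\xb(x,v)\in\Gamma^o\}$ has positive measure. For any $T$ and $H$, and all small $\varepsilon>0$, there is a non-degenerate solution with in-flow $\varepsilon H$. If $\Gamma$ is a sphere enclosed by $\Gamma^o$ and $H$ is a Maxwellian with non-zero drift, this solution satisfies the last hypothesis of Theorem \ref{singular} whenever $\delta>0$ on $\Gamma$.
\end{proposition}

\subsection{Previous Works and Significance of This Work}
For viscous fluids the shape derivative of the drag was computed by Pironneau \cite{Pironneau}. Its existence was proved for the incompressible Navier--Stokes equations in \cite{BFLS}, and the compressible theory is developed in \cite{PS}.

For rarefied gases, adjoint shape optimization is an active numerical subject \cite{YW,ZYW,ZWX}. The boundary sensitivity of Yuan and Wu \cite{YW}, derived for the BGK model, contains $\nabla_xF$ on the wall and is evaluated after discretization. For linear transport, first order boundary perturbation formulas are used in reactor physics \cite{RP}, and the contribution of moving shadows is well known in computer graphics \cite{Arvo,LADL,ZWZ}. In particular Zhang, Roussel and Jakob \cite{ZRJ} wrote that contribution as a local integral over tangent directions with a curvature weight. The last term of (\ref{formula}) is the kinetic counterpart of their integral. We know of no earlier proof that a solution of the nonlinear Boltzmann equation is differentiable with respect to the domain, even near equilibrium.

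The obstacle is the low regularity of $F$. Building on Guo \cite{Guo}, Esposito, Guo, Kim and Marra \cite{EGKM} constructed steady solutions for nearly isothermal walls. Chen and Kim \cite{CK} proved that these are $C^{1,\beta}$ away from $\gamma_0$ in strictly convex domains. For non-convex domains Kim \cite{Kim} showed that jumps form on $\gamma_0$ and travel along rays, while the gain term stays continuous. Guo, Kim, Tonon and Trescases \cite{GKTT} proved a BV estimate in a fixed $C^2$ domain with an isothermal wall. Their estimate propagates the BV norm of an initial datum with a time dependent constant, so it does not apply to steady states.

Our results establish shape differentiability for the steady hard sphere equation under (\ref{bc}), at every non-degenerate solution in every bounded $C^2$ domain. No condition is placed on the order of contact of rays with the boundary, and (\ref{formula}) needs no derivative of $F$ or $G$ in phase space.

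\subsection{Main Ingredients of the Proofs}
\textbf{1. Continuity of the Collision Terms in the Domain}\\
The grazing velocities at each point form a null set \cite{Guo}, and Kim \cite{Kim} combined this with Carleman's representation to prove continuity of $Q_+(F,F)$. We apply his argument with the domain as an additional variable. Although $F_{\psi'}-F_\psi$ is not small in $L^\infty$, the triple $(Q_+(F,F),\nu(F),\rho)$ varies continuously in the uniform norm. The implicit function theorem then applies to this triple, and the quadratic collision remainder is negligible in $L^1$.

\smallskip\noindent\textbf{2. First Variation of the Set of Segments}\\
After the boundary data are subtracted, a transport problem depends on $\Omega$ only through the set of segments contained in $\Omega$. This set is described by the maximum of $\psi$ on a segment. The maximum is attained at one of the two ends or at a point of tangency, and these cases give the three terms of Lemma \ref{segments}.

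\smallskip\noindent\textbf{3. BV Regularity without Smallness}\\
Applied to translations of the domain, the same variation formula estimates $\nabla_xF$ and $\nabla_\Gamma\rho$ by the derivatives of the data. For large solutions the constants are not small. We close the estimate by compactness, using that mollification errors at scale $h$ are $O(h)$ against smooth test functions.

\subsection{Structure of Paper}
Section 2 collects continuity and compactness properties. Section 3 computes the variation of the transport equation. In Section 4 we construct $F_\psi$ and the adjoint state and prove Proposition \ref{examples}. Section 5 proves BV regularity (Theorem \ref{BV}). Theorems \ref{lipschitz}--\ref{singular} are completed in Section 6.

\section{Preliminary}
Convergence $\psi_k\to\psi$ is always meant in $C^2$, and we write $\Omega_k=\Omega_{\psi_k}$. Integrals over $\gamma$ and $\gamma_\pm$ are taken with $dvdS$.

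\begin{lemma}\label{exit}
1. For every $x\in\bar\Omega$ the set $\{v:(x,v)\in\GG\}$ is null. If $(\psi_k,x_k,v_k)\to(\psi,x,v)$ with $x_k\in\bar\Omega_k$ and $(x,v)\notin\GG$, then the exit times converge.
\newline 2. For almost every $(x,v)\in\gamma_0$ with $\mathfrak{k}>0$, the exit times converge along every such sequence for which $x_k\in\partial\Omega_k$ and $v_k$ is tangent at $x_k$.
\end{lemma}
\begin{proof}
As in Lemma 17 of \cite{Guo}, a grazing direction is either tangent at $x$ or, up to sign, a critical value of the map $y\mapsto(y-x)/|y-x|$ on $\partial\Omega\setminus\{x\}$. Sard's theorem gives the first claim. Off $\GG$ all zeros of $s\mapsto\psi(x-sv)$ are simple, which gives the convergence.

For Part 2 consider $(x,v,t)\mapsto x+tv$ on the five dimensional $C^1$ manifold $\{(x,v)\in\gamma_0,\ \mathfrak{k}>0,\ t\neq0\}$. Variations of $v$ produce the tangent plane at $x$. A variation of $x$ in the direction $v$ forces $n\cdot\dot v=\mathfrak{k}$, and so produces a normal component $t\mathfrak{k}\neq0$. Hence the map is a submersion, and the preimage of $\partial\Omega$ is a four dimensional $C^1$ manifold. Its projection to $(x,v)$ is singular exactly where $n(x+tv)\cdot v=0$. By Sard's theorem, for almost every $(x,v)$ all zeros $s\neq0$ of $\psi(x-sv)$ are simple. Since $\mathfrak{k}>0$, Taylor's formula gives $\psi_k(x_k-sv_k)<0$ for $0<|s|<s_1$, with $s_1$ independent of large $k$. The convergence follows.
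\end{proof}

We call continuous data \textbf{admissible} if $|S|\leq Cw^{-2}$, $c\lv\leq\nu\leq C\lv$ and $B(x,\cdot)\in\BB_R$. Then $F=\T(S,\nu,B)$ takes values in some $\BB_{R'}$. For continuous $\Sigma(x,v)$ and $g(x)$, and $G=\T^*(\Sigma,\nu,g)$, we have
\begin{equation}
|G|\leq C\lv^{-1}w\,\|(\Sigma,g)\|,\qquad \|(\Sigma,g)\|\equiv\sup|\Sigma|/w+\sup_{\partial\Omega}|g|. \label{Gbound}
\end{equation}
Integration along rays gives Green's identity, which also holds for measurable $S$ :
\begin{equation}
\iint F\Sigma+\int_{\gamma_+}Fg|n\cdot v|=\iint SG+\int_{\gamma_-}BG|n\cdot v|. \label{green}
\end{equation}
Suppose that $\psi_k\to\psi$ and that the data converge locally uniformly with uniform bounds. Lemma \ref{exit} gives
\begin{equation}
F_k(x_k,v_k)\to F(x,v)\ \text{ if }(x_k,v_k)\to(x,v)\notin\GG,\qquad\text{hence}\quad F_k(x_k,\cdot)\to F(x,\cdot)\ \text{ in }L^1(w\,dv). \label{C}
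\end{equation}
Since $\GG$ is a union of lines, this remains true when the source is multiplied by another sequence of transport solutions of this kind. The pointwise convergence also holds for $G$, and for $F$ and $G$ along the tangent sequences of Part 2.

Next we consider the collision terms. The following lemma is a form of the compactness of the gain term \cite{Lions}. Together with (\ref{C}) it plays the role of Theorem 4 of \cite{Kim}. We give $\BB_R$ its compact metrizable weak-$*$ topology.

\begin{lemma}\label{gain}
$Q_+$ is continuous from $\BB_R\times\BB_R$ into the continuous functions with the norm $\sup w^2|\cdot|$. The map $\nu$ is continuous from $\BB_R$ into the continuous functions with the norm $\sup\lv^{-1}|\cdot|$.
\end{lemma}
\begin{proof}
By conservation of energy,
\[
w^2|Q_+(f_1,f_2)(v)|\leq R^2\iint\frac{|v-u|}{\lv}\,\frac{\lv}{\langle u'\rangle\langle v'\rangle}\,e^{-a|u|^2}d\omega du .
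\]
The right side depends only on $|v|$, so take $v=|v|e_1$. The second fraction is at most $1$, and tends to $0$ as $|v|\to\infty$ for almost every $\omega$. Hence the right side tends to $0$.

Put $A_vf(\omega)=\int_0^\infty f(v+r\omega)r\,dr$. Carleman's representation reads
\begin{equation}
Q_+(f_1,f_2)(v)=2\int_{\R^3}\frac{f_2(u)}{|u-v|}\int_{z\perp(u-v)}f_1(v+z)\,dz\,du=2\int_{\mathbb{S}^2}A_vf_2\;\mathfrak{F}A_vf_1\,d\omega, \label{carleman}
\end{equation}
where $\mathfrak{F}$ integrates over the great circle orthogonal to $\omega$. This operator is self-adjoint on $L^2(\mathbb{S}^2)$, so $Q_+$ is symmetric. It is compact, because its eigenvalues $2\pi P_l(0)$ on spherical harmonics tend to $0$. If $v_k\to v$ and $f_k\rightharpoonup f$ in $\BB_R$, then $A_{v_k}f_k\rightharpoonup A_vf$ in $L^2(\mathbb{S}^2)$, since these functions are bounded and
\[
\int YA_vf\,d\omega=\int f(u)\,Y\Big(\frac{u-v}{|u-v|}\Big)\frac{du}{|u-v|}\qquad\text{for }Y\in C(\mathbb{S}^2).
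\]
Thus (\ref{carleman}) is jointly continuous in $(f_1,f_2,v)$, which proves the first claim. The second holds because the functions $u\mapsto\lv^{-1}|v-u|w^{-2}(u)$ form a precompact subset of $L^1$.
\end{proof}

\begin{lemma}\label{kernel}
For $F\in\BB_R$, each of the operators $f\mapsto Q_+(F,f)$, $\nu(f)F$, $w^{-2}\nu(f)$ has a kernel $k_F(v,u)$ such that
\[
(F,u)\mapsto k_F(\cdot,u)/w(u)\in L^1(w\,dv)
\]
has norm at most $C\langle u\rangle^{-1}$ and is continuous, for the $L^1$ topology on $F$.
\end{lemma}
\begin{proof}
Only the first operator needs an argument. Let $\xi=|u-v|$ and $\zeta=(|u|^2-|v|^2)/\xi$. The plane in (\ref{carleman}) is at distance $|\zeta-\xi|/2$ from the origin, so
\[
|k_F(v,u)|\,w(v)/w(u)\leq C\xi^{-1}e^{-a(\xi^2+\zeta^2)/4}.
\]
By Grad's estimate \cite{Grad} the integral of the right side in $v$ is at most $C\langle u\rangle^{-1}$. For bounded $u$, the exchange of pre- and post-collisional velocities gives $\int w|k_F-k_{F'}|dv\leq C\int\lv w|F-F'|dv$. We may therefore assume that $F$ is continuous with compact support. Then $k_F$ is continuous off the diagonal, and the bound above gives uniform integrability.
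\end{proof}

We record three consequences. First, the kernels have precompact range when $F$ runs over an $L^1$-compact subset of $\BB_R$. Therefore, if $F_k\to F$ in $L^1$ and $G_k/w\rightharpoonup G/w$ weak-$*$ in $L^\infty$, then
\begin{equation}
\sup|K_{F_k}^*G_k-K_F^*G|/w\to0. \label{Kstar}
\end{equation}
Second, let $\Pi_\alpha f=w^{-1}\chi_\alpha\,\eta_\alpha*(\chi_\alpha wf)$, where $\eta_\alpha$ is a mollifier in $v$ and $\chi_\alpha$ is a smooth cutoff at $|v|\sim1/\alpha$. For each operator $\mathcal{K}$ of Lemma \ref{kernel}, uniformly for $F$ in such a compact set,
\begin{equation}
\|(1-\Pi_\alpha)\mathcal{K}\|+\|\mathcal{K}(1-\Pi_\alpha)\|\leq\epsilon(\alpha)\to0\quad\text{as }\alpha\to0, \label{Pi}
\end{equation}
in the operator norm of $L^1(w\,dv)$. This follows from the precompact range and from the uniform continuity and decay in $u$. Third, $r\mapsto\langle r\rangle^{-1}e^{ar^2/2}$ is comparable to an increasing function, so $|v-u|\langle v'\rangle^{-1}w(v')\leq Cw(v)w(u)$. Hence
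\begin{equation}
\int\lv^{-1}w\big(|Q_+(f_1,f_2)|+|\nu(f_1)f_2|\big)dv\leq C\int w|f_1|dv\int w|f_2|dv. \label{bilinear}
\end{equation}

The next lemma uses the classical change of variables from a velocity to a point on the ray, as in \cite{Vidav,Guo}.

\begin{lemma}[Averaging]\label{averaging}
Let $\psi_k\to\psi$, and let $(S_k,\nu_k,B_k)$ be uniformly admissible, with $\nu_k$ converging locally uniformly. Assume that $S_k$ and $B_k$ are locally equicontinuous in $v$, uniformly in $x$ and $k$. Let $F_k=\T(S_k,\nu_k,B_k)$ in $\Omega_k$, and let $x_k,x_k'\in\bar\Omega_k$ both converge to $x$.
\newline 1. If $B_k$ converges locally uniformly, then $F_k(x_k,\cdot)-F_k(x_k',\cdot)\rightharpoonup0$.
\newline 2. If $x_k,x_k'\in\partial\Omega_k$, then $F_k(x_k,\cdot)-F_k(x_k',\cdot)\rightharpoonup0$ on $\{n(x)\cdot v>0\}$.
\newline The same holds if $S_k$ is multiplied by transport solutions satisfying (\ref{C}), and, with the velocity reversed, for $\T^*$.
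\end{lemma}
\begin{proof}
The statement is local in $v\neq0$. By a partition of unity in $v$ we may assume that $S_k=s_k(x)$ and $B_k=b_k(x)$ on the support of a test function $\chi\in C_c(\R^3\setminus\{0\})$. Let $E_k$ denote the exponential in (\ref{T}), times the multiplier if there is one. With $y=x_k-tv$, the source contributes $\int s_kP_k\,dy$ to $\int\chi F_k(x_k,v)dv$, where
\begin{equation}
P_k(y)=\mathbf{1}_{\tb(x_k,x_k-y)>1}\int_0^\infty(\chi E_k)\big|_{v=(x_k-y)/t}\,\frac{dt}{t^3},\qquad|P_k(y)|\leq\frac{C}{|x_k-y|^2}. \label{P}
\end{equation}
By Lemma \ref{exit} and (\ref{C}), $P_k$ converges almost everywhere, hence in $L^1$. The limit is the same for $x_k$ and $x_k'$, so the difference of the source contributions tends to $0$. In Part 1 the boundary contribution converges by (\ref{C}).

In Part 2 we use the variables $y=\xb$ and $t=\tb$. The boundary contribution is $\int_{\partial\Omega_k}b_kP_k'\,dS$, where
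\begin{equation}
P_k'(y)=\mathbf{1}_{\tb(x_k,x_k-y)=1}\,|n(y)\cdot(x_k-y)|\int_0^\infty(\chi E_k)\big|_{v=(x_k-y)/t}\,\frac{dt}{t^4},\qquad|P_k'(y)|\leq\frac{C}{|x_k-y|}, \label{P'}
\end{equation}
because $|n(y)\cdot(x_k-y)|\leq C|x_k-y|^2$. Parametrize $\partial\Omega_k$ over $\partial\Omega$. If $n(y)\cdot(x-y)=0$ and $y\neq x$, then $P_k'\to0$ at $y$. Elsewhere the radial projection from $x$ is a local diffeomorphism. So for almost every such $y$ the line through $x$ and $y$ is not grazing, and the indicator converges. We conclude as before.
\end{proof}

To compare different domains we fix a collar. Choose a smooth vector field $Z$ with $Z\cdot\nabla\psi_0>0$ on $\partial\Omega_{\psi_0}$. Its flow gives coordinates $(p,s)\in\partial\Omega_{\psi_0}\times[-3s_0,3s_0]$. For $\psi$ near $\psi_0$ the boundary $\partial\Omega_\psi$ is a graph $s=s_\psi(p)$ with $|s_\psi|<s_0/2$. Let $N=\Omega_{\psi_0}\cup\{0\leq s\leq s_0\}$, and define the \textbf{folding} $\pi_\psi:N\to\bar\Omega_\psi$ by
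\[
\pi_\psi=\mathrm{id}\ \text{ on }\bar\Omega_\psi,\qquad\pi_\psi(p,s)=(p,2s_\psi(p)-s)\ \text{ otherwise}.
\]
Functions on the wall are regarded as functions of $p$. We extend them to $N$ independently of $s$ for $|s|\leq s_0$, with a fixed cutoff further inside, and by zero near $\Gamma^o$.

\begin{lemma}\label{continuous}
For every solution, $\rho$ is continuous on $\Gamma$, and $S=Q_+(F,F)$ and $\nu=\nu(F)$ are continuous on $\bar\Omega\times\R^3$. These data are admissible.
\end{lemma}
\begin{proof}
The bounds follow from Lemma \ref{gain} and the lower bound on $F$. Formula (\ref{T}) holds almost everywhere in $\Omega\times\R^3$ and on $\gamma_+$. By Lemma \ref{gain}, $S$ and $\nu$ are equicontinuous in $v$. Hence the mollifications in $x$ of $S\circ\pi_\psi$ and $\nu\circ\pi_\psi$ converge boundedly in $L^1(\Omega;C(\{|v|\leq L\}))$ for each $L$. Approximate $\rho$ boundedly in $L^1(\Gamma)$ by continuous functions. The kernels (\ref{P}) and (\ref{P'}) are uniformly integrable, so the outgoing fluxes of the corresponding transport solutions converge uniformly. These fluxes are continuous by (\ref{C}), and so is $\rho$.

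Now keep $B$ fixed and approximate only $S$ and $\nu$. By (\ref{P}) and (\ref{C}), $x\mapsto F(x,\cdot)\in L^1$ is a uniform limit of continuous maps. Lemma \ref{gain} completes the proof.
\end{proof}

\section{First Variation of the Transport Equation}
In this section $\tau\mapsto\psi_\tau$ is continuous into $C^2$ and continuously differentiable into $C^0$. We write $\Omega_\tau=\Omega_{\psi_\tau}$ and $\delta=-\partial_\tau\psi_\tau/|\nabla\psi_\tau|$.

\subsection{Variation of the Set of Segments}
\begin{lemma}\label{segments}
Let $q(x,v,t)$ be continuous with $|q|\leq Ce^{-c|v|^2-ct}$, and let
$V(\Omega)=\iint_{\Omega\times\R^3}\int_0^{\tb}q\,dt\,dv\,dx$. Then $V(\Omega_\tau)$ is $C^1$ in $\tau$, with derivative
\begin{eqnarray}
W&=&\int_{\partial\Omega_\tau}\delta\,\Big\{\int_{n\cdot v>0}\int_0^{\tb}q(x,v,t)\,dtdv+\int_{n\cdot v<0}\int_0^{\tf}q(x+tv,v,t)\,dtdv\notag\\
&&\qquad\qquad+\int_{n\cdot v=0}\mathfrak{k}\int_0^{\tb}\int_0^{\tf}q(x+t_2v,v,t_1+t_2)\,dt_2dt_1dv\Big\}\,dS. \label{W}
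\end{eqnarray}
\end{lemma}
\begin{proof}
For small $|l|$ let $W(\tau,l)$ be the expression (\ref{W}) for the domain $\{\psi_\tau<l\}$. By both parts of Lemma \ref{exit} and dominated convergence, $W(\tau,l)$ and $V(\{\psi_\tau<l\})$ are continuous. Let $\Theta$ be smooth and non-increasing, with $\Theta=1$ on $(-\infty,-\varepsilon]$ and $\Theta=0$ on $[\varepsilon,\infty)$. For segments in $\DD$ put
\[
\mathfrak{m}_\tau(x,v,t)=\max_{0\leq s\leq t}\psi_\tau(x-sv),\qquad V_\Theta(\tau)=\iiint q\,\Theta(\mathfrak{m}_\tau)=-\int\Theta'(l)\,V(\{\psi_\tau<l\})\,dl .
\]

\step{1} Fix $\tau$ and $t$. The function $\mathfrak{m}_\tau$ is Lipschitz in $(x,v)$. At a point of differentiability every maximizer $s$ satisfies
\[
\nabla_x\mathfrak{m}_\tau=\nabla\psi_\tau(x-sv),\qquad\nabla_v\mathfrak{m}_\tau=-s\nabla\psi_\tau(x-sv).
\]
Since $\nabla\psi_\tau\neq0$ where $|\psi_\tau|\leq\varepsilon$, the maximum point $p=x-sv$ is unique almost everywhere on $\{|\mathfrak{m}_\tau|\leq\varepsilon\}$. Where it is unique, $\partial_\tau\mathfrak{m}_\tau=\partial_\tau\psi_\tau(p)$ by the envelope rule \cite{Danskin}. Therefore
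\begin{equation}
V_\Theta'(\tau)=\iiint q\,\Theta'(\psi_\tau(p))\,\partial_\tau\psi_\tau(p)\,dt\,dv\,dx. \label{VTheta}
\end{equation}

\step{2} We split (\ref{VTheta}) according to the position of $p$. Exit times now refer to $\{\psi_\tau<l\}$ with $l=\psi_\tau(p)$. Up to null sets, $p=x$ means that $n(p)\cdot v>0$ and $t<\tb(p,v)$, while $p=x-tv$ means that $n(p)\cdot v<0$ and $t<\tf(p,v)$. In both cases $dx=dp=dS\,dl/|\nabla\psi_\tau|$, and we obtain the first two terms of $-\int\Theta'(l)W(\tau,l)dl$.

The remaining segments are parametrized bijectively by
\[
(p,v,t_1,t_2)\mapsto(p+t_2v,\,v,\,t_1+t_2),\qquad v\cdot\nabla\psi_\tau(p)=0,\quad0<t_1<\tb(p,v),\quad0<t_2<\tf(p,v).
\]
To compute the Jacobian, assume locally that $\partial_3\psi_\tau\neq0$ and solve the constraint as $v_3=v_3(p,v_1,v_2)$. For fixed $v_1,v_2$ and $t_1+t_2$, the $C^1$ map $(p,t_2)\mapsto(x,v_3)$ has the differential
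\[
dx=dp+v\,dt_2+t_2e_3\,dv_3,\qquad dv_3=\nabla_pv_3\cdot dp .
\]
Its Jacobian is $|v\cdot\nabla_pv_3|=|v\cdot\nabla^2\psi_\tau v|/|\partial_3\psi_\tau|$. The area on the tangent plane is $|\nabla\psi_\tau|\,dv_1dv_2/|\partial_3\psi_\tau|$, and $v\cdot\nabla^2\psi_\tau v\leq0$ at a maximum. By the area formula the measure becomes $\mathfrak{k}\,dp\,dv\,dt_1dt_2$, which gives the third term.

Thus $V_\Theta'(\tau)=-\int\Theta'(l)W(\tau,l)dl$. We integrate in $\tau$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Variation of Transport Solutions}
Let $(S,\nu,B)$ be admissible data on $N\times\R^3$, with $B=H+M\rho$. Let $\Sigma$ and $g$ be continuous on $N\times\R^3$ and $N$, with $|\Sigma|\leq Cw$ and $g=0$ near $\Gamma^o$. With $F=\T(S,\nu,B)$ and $G=\T^*(\Sigma,\nu,g)$ computed in $\Omega$, we define
\begin{equation}
I(\Omega)=\iint_{\Omega\times\R^3}F\Sigma+\int_\gamma Fg\,n\cdot v=\iint_{\Omega\times\R^3}F\Sigma+\int_\Gamma(\Phi(F)-\rho)g\,dS. \label{I}
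\end{equation}

\begin{lemma}\label{variation}
If $\rho$ and $g$ are $C^1$, then
\begin{eqnarray}
\frac{d}{d\tau}I(\Omega_\tau)&=&\int_{\partial\Omega_\tau}\delta\,\Big\{\int_{\R^3}\big[F\Sigma+(S-\nu F)G+Fv\cdot\nabla g\big]dv\notag\\
&&\qquad-\int_{n\cdot v<0}(v\cdot\nabla_xB)(G-g)\,dv+\int_{n\cdot v=0}\mathfrak{k}\,(F-B)(G-g)\,dv\Big\}\,dS. \label{dI}
\end{eqnarray}
\end{lemma}
\begin{proof}
Put $\tilde S=S-\nu B-v\cdot\nabla_xB$ and $\tilde\Sigma=\Sigma-\nu g+v\cdot\nabla g$. On every ray we have $F-B=\T(\tilde S,\nu,0)$ and $G-g=\T^*(\tilde\Sigma,\nu,0)$. By the divergence theorem,
\[
I(\Omega)=\iint(F\tilde\Sigma+Sg)=\iint(B\tilde\Sigma+Sg)+V(\Omega),\qquad q=\tilde\Sigma(x,v)\tilde S(x-tv,v)e^{-\int_0^t\nu(x-sv,v)ds}.
\]
Neither $B\tilde\Sigma+Sg$ nor $q$ depends on $\Omega$, and only segments in $N$ are involved. The three inner time integrals in (\ref{W}) equal $(F-B)\tilde\Sigma$, $\tilde S(G-g)$ and $(F-B)(G-g)$. We add $\int_\gamma\delta(B\tilde\Sigma+Sg)$, and use $F=B$ on $\gamma_-$ and $G=g$ on $\gamma_+$, to get (\ref{dI}).
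\end{proof}

We now apply Lemma \ref{variation} to translations. For each $v$, the operator
\[
D_i=(n\cdot v)\partial_i-n_i\,v\cdot\nabla
\]
is tangent to $\partial\Omega$.

\begin{lemma}\label{translation}
Assume in addition that $\nabla_xS$ and $\nabla_x\nu$ are continuous and bounded by multiples of $w^{-2}$ and $\lv$, and that $\Sigma\in C^1_c(\Omega\times\R^3)$. Then
\begin{eqnarray}
\iint F\partial_i\Sigma+\int_\gamma FD_ig&=&-\iint(\partial_iS-F\partial_i\nu)G+\int_{\gamma_-}M(D_i\rho)(G-g)+O(\|(\Sigma,g)\|), \label{tr1}\\
\iint F\partial_i\Sigma+\int_{\gamma_+}FD_ig&=&-\iint(\partial_iS-F\partial_i\nu)G+\int_{\gamma_-}M(D_i\rho)G+O(\|(\Sigma,g)\|). \label{tr2}
\end{eqnarray}
The constants in $O(\cdot)$ do not depend on derivatives of $S,\nu,\rho,\Sigma$ or $g$.
\end{lemma}
\begin{proof}
We differentiate $I(\Omega+\tau e_i)$ in two ways. By (\ref{dI}) with $\delta=n_i$, the derivative is
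\[
\int_\gamma n_iFv\cdot\nabla g-\int_{\gamma_-}n_i(v\cdot\nabla_xB)(G-g)+O(\|(\Sigma,g)\|).
\]
On the other hand we may keep $\Omega$ fixed and translate $S,\nu,B,\Sigma,g$. Then the derivative of $F$ is $\T(\partial_iS-F\partial_i\nu,\nu,\partial_iB)$, and by (\ref{green}) the derivative of $I$ is
\[
\iint F\partial_i\Sigma+\int_\gamma F\partial_ig\,n\cdot v+\iint(\partial_iS-F\partial_i\nu)G+\int_{\gamma_-}\partial_iB\,(G-g)|n\cdot v| .
\]
Equating the two gives (\ref{tr1}), since $D_iH+\rho D_iM$ only contributes to the remainder. Next, $\int_{n\cdot v<0}Mv\,dv=-n$ on $\Gamma$, so
\[
\int_{\gamma_-}(FD_ig+MgD_i\rho)=\int_{\gamma_-}MD_i(\rho g)=-\int_\Gamma(e_i-n_in)\cdot\nabla_\Gamma(\rho g)\,dS=O(\sup_\Gamma|g|)
\]
after an integration by parts. This gives (\ref{tr2}).
\end{proof}

\begin{lemma}\label{transportlip}
Let the data be as in Lemma \ref{translation}, let $\psi_\tau=\psi+\tau\dot\psi$, and assume that in $\Omega_\tau$
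\[
\|\nabla_xS\|_w+\|w^{-2}\nabla_x\nu\|_w+\|\nabla_\Gamma\rho\|_{L^1}\leq\Lambda .
\]
Let $g\in C^1$ be independent of $s$ near the wall. Then for every continuous $\Sigma$,
\begin{equation}
\Big|\int_\gamma\delta Fv\cdot\nabla g\Big|\leq C_\Lambda\|\dot\psi\|_{C^1}\sup|g|,\qquad\Big|\frac{d}{d\tau}I(\Omega_\tau)\Big|\leq C_\Lambda\|\dot\psi\|_{C^1}\|(\Sigma,g)\|. \label{Ilip}
\end{equation}
\end{lemma}
\begin{proof}
Near the wall let $\theta=-\dot\psi Z/(Z\cdot\nabla\psi_\tau)$. Then $\theta\cdot n=\delta$, $\theta\cdot\nabla g=0$ and $\|\theta\|_{C^1}\leq C\|\dot\psi\|_{C^1}$. Hence
\[
\sum_iD_i(\theta_ig)=g\sum_iD_i\theta_i-\delta\,v\cdot\nabla g .
\]
We apply (\ref{tr1}) to the pairs $(0,\theta_ig)$ and sum over $i$ to get the first estimate. The other terms of (\ref{dI}) are bounded by (\ref{Gbound}), since $Z\cdot\nabla\rho=0$ implies $|\nabla\rho|\leq C|\nabla_\Gamma\rho|$.
\end{proof}

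\section{Continuation of Non-Degenerate Solutions}
\subsection{Construction of $F_\psi$}
Let $\mathcal{X}$ be the Banach space of triples $U=(S,\nu,\rho)$ of continuous functions on $N\times\R^3$, $N\times\R^3$ and $\Gamma$, with the norm $\sup w^2|S|+\sup\lv^{-1}|\nu|+\sup|\rho|$. By Lemma \ref{continuous} and folding, $F_0$ defines an element $U_0\in\mathcal{X}$. For $(\psi,U)$ near $(\psi_0,U_0)$ let $F=\T(S,\nu,H+M\rho)$ in $\Omega_\psi$, and define
\[
\Psi(\psi,U)=\Big(Q_+(F,F)\circ\pi_\psi,\ \nu(F)\circ\pi_\psi,\ \Phi(F)+\kappa\big(m-\textstyle\iint F\big)\Big).
\]
A fixed point solves (\ref{boltzmann}). If $\kappa=1$, integration of (\ref{boltzmann}) gives $\int_\Gamma(\Phi(F)-\rho)=0$, so $\iint F=m$ and (\ref{bc}) holds.

By (\ref{C}) and Lemma \ref{gain}, $\Psi$ is jointly continuous with values in $\mathcal{X}$. Each derivative of (\ref{T}) in $\nu$ brings a factor $O(\lv t)$, which is absorbed by $e^{-c\lv t}$. Thus $\Psi$ is $C^2$ in $U$, with bounds independent of $\psi$. Its derivative $A=A(\psi,U)$ is
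\[
A(\dot S,\dot\nu,\dot\rho)=\Big(2Q_+(F,f)\circ\pi_\psi,\ \nu(f)\circ\pi_\psi,\ \Phi(f)-\kappa\textstyle\iint f\Big),\qquad f=\T(\dot S-F\dot\nu,\nu,M\dot\rho).
\]
It is strongly continuous in $(\psi,U)$, again by (\ref{C}) and Lemma \ref{gain}. We invert $1-A$ by collective compactness \cite{Anselone}.

\begin{lemma}\label{inverse}
For $(\psi,U)$ near $(\psi_0,U_0)$, the operator $1-A$ has a uniformly bounded inverse on $\mathcal{X}$.
\end{lemma}
\begin{proof}
Let $(\psi_k,U_k)$ converge, let $A_k=A(\psi_k,U_k)$, and let $Y_k$ be bounded in $\mathcal{X}$. We claim that $A_k^3Y_k$ is precompact. By Lemma \ref{gain}, the first two components of $A_kY_k$ and of $A_k^2Y_k$ are equicontinuous in $v$. By Part 2 of Lemma \ref{averaging}, the third components of $A_k^2Y_k$ and of $A_k^3Y_k$ are equicontinuous, so they converge along a subsequence. Part 1 of that lemma and Lemma \ref{gain} then show that the first two components of $A_k^3Y_k$ are equicontinuous functions of $x$, with values in a compact set of functions of $v$. The Arzel\`a--Ascoli theorem proves the claim.

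In particular each $A^3$ is compact, so $1-A$ is Fredholm of index zero. If $Y=A(\psi_0,U_0)Y$, the corresponding $f$ solves (\ref{linearized}); the mass condition follows by integration as above. Hence $f=0$ and $Y=0$.

If the lemma failed, we would have $(\psi_k,U_k)\to(\psi_0,U_0)$ and $\|Y_k\|=1$ with $(1-A_k)Y_k\to0$. Then $Y_k-A_k^3Y_k\to0$, and a subsequence of $Y_k$ converges to a non-zero fixed vector of $A(\psi_0,U_0)$. This is a contradiction.
\end{proof}

For $\psi$ in a small ball $\mathcal{U}$, the map
\begin{equation}
U\mapsto U+(1-A(\psi,U_0))^{-1}(\Psi(\psi,U)-U) \label{newton}
\end{equation}
is a uniform contraction of a small ball around $U_0$. Its fixed point $U_\psi$ is continuous in $\psi$, since $\|U_{\psi'}-U_\psi\|\leq C\|\Psi(\psi',U_\psi)-U_\psi\|$. This defines $F_\psi$, and (\ref{C}) gives the continuity stated in Theorem \ref{lipschitz}. Any other family as in that theorem has triples which tend to $U_0$ by Lemma \ref{gain}, so it agrees with $F_\psi$ near $\psi_0$. We shall shrink $\mathcal{U}$ finitely many times.

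It remains to check positivity. For $\psi$ near $\psi_0$ we have $\rho>0$. Given $L$, we also have $S\geq c>0$ for $|v|\leq L$ if $\mathcal{U}$ is small. By (\ref{T}), $F$ is an average of $B$ and $S/\nu$ along the ray, so $F\geq c'>0$ for $|v|\leq L$. Let $b=\lv^{-1}w^{-2}$ and $\vartheta=\sup F^-/b$. Since $F^-\leq\T(2Q_+(F^+,F^-),\nu,0)$,
\[
\vartheta\leq C\vartheta\sup w^2Q_+(b,b\mathbf{1}_{|v|>L}).
\]
By Lemma \ref{gain} this forces $\vartheta=0$ when $L$ is large. Finally, a lower bound for $F\geq0$ on $\{|v|\leq L\}$ gives one for $Q_+(F,F)$, and hence for $F$, on $\{|v|\leq\frac54L\}$. By iteration $F_\psi$ is a solution in our sense.

\subsection{The Adjoint Problem}
Let $\mathcal{Z}$ be the space of pairs $(\Sigma,g)$ of continuous functions on $N\times\R^3$ and $\Gamma$, with the norm in (\ref{Gbound}). For $F=F_\psi$ and $G=\T^*(\Sigma,\nu(F),g)$ define
\[
A_\psi^*(\Sigma,g)=\Big((K^*G)\circ\pi_\psi-\kappa\int_\Gamma g\,dS,\ \int_{n\cdot v<0}GM|n\cdot v|\,dv\Big).
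\]
Problem (\ref{adjoint}) is the equation $(1-A_\psi^*)(\Sigma,g)=(\varphi,0)$.

\begin{lemma}\label{adjointlemma}
For $\psi\in\mathcal{U}$, the operator $1-A^*_\psi$ is invertible on $\mathcal{Z}$. The inverse is uniformly bounded and strongly continuous in $\psi$.
\end{lemma}
\begin{proof}
By (\ref{C}) and (\ref{Kstar}), $A_\psi^*$ is bounded and strongly continuous in $\psi$. The compactness argument of Lemma \ref{inverse} applies, with (\ref{Kstar}) in place of Lemma \ref{gain}. So it is enough to prove injectivity at $\psi_0$. Strong continuity of the inverse then follows from the resolvent identity.

Let $(\Sigma,g)=A^*_{\psi_0}(\Sigma,g)$. Given $(S^0,0,\rho^0)\in\mathcal{X}$, Lemma \ref{inverse} provides $f$ with
\[
v\cdot\nabla_xf+\nu(F)f=Kf+S^0,\qquad f|_{\gamma_-}=M\big(\Phi(f)-\kappa\textstyle\iint f+\rho^0\big).
\]
In (\ref{green}) all terms containing $f$ cancel, leaving $\iint S^0G+\int_\Gamma\rho^0g=0$. Hence $G=0$ and $g=0$, and then $\Sigma=0$.
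\end{proof}

\subsection{Two Classes of Non-Degenerate Solutions}
\begin{proof}[Proof of Proposition \ref{examples}]
For Part 1, let $T=1$, $H=\mu$ on $\Gamma^o$, and let $f$ solve (\ref{linearized}) at $F=\mu$. Since $a>\frac14$ we may multiply by $f/\mu$ and integrate. The collision term is non-positive, and the boundary term $\frac12\int_\gamma f^2\mu^{-1}n\cdot v$ is non-negative by Jensen's inequality. Both vanish, so $f/\mu=c_0(x)+c_1(x)\cdot v+c_2(x)|v|^2$ and $v\cdot\nabla_xf=0$. Thus $c_0,c_2$ are constant and $c_1$ is a rigid velocity field. The boundary conditions give $c_1=0$ and $c_2=0$, and either $\Gamma^o$ or the mass condition gives $c_0=0$. So $\mu$ is non-degenerate. For fixed $\psi$, both $\Psi$ and $A$ are norm continuous in $(T,H)$. The contraction (\ref{newton}) and the positivity argument give a nearby solution at which $1-A$ is invertible, that is, a non-degenerate one.

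For Part 2 we look for a solution $\varepsilon F$. Define $\Psi_\varepsilon$ as $\Psi$, with $F=\T(\varepsilon S,\varepsilon\nu,H+M\rho)$. For $\varepsilon=0$ this means $F=B(\xb,v)$. The function $F$ and its first two derivatives in $U$ stay in a fixed $\BB_R$, and they converge as $\varepsilon\to0$, uniformly in $x$ and locally uniformly in $v\neq0$. By Lemma \ref{gain}, $\Psi_\varepsilon\to\Psi_0$ in $C^1$. The map $\Psi_0$ depends only on $\rho$. Its third component is $\mathcal{P}\rho+b_0$, where $b_0>0$, the operator $\mathcal{P}$ is positive on $C(\Gamma)$, and
\[
\mathcal{P}1(x)=\frac1\pi\int_{n\cdot\omega>0}\mathbf{1}_{\xb(x,\omega)\in\Gamma}\,n\cdot\omega\,d\omega<1 .
\]
Hence $\|\mathcal{P}\|<1$, and $\Psi_0$ has a fixed point with $\rho_0=(1-\mathcal{P})^{-1}b_0>0$. There $1-\partial_U\Psi_0$ is triangular and invertible, and we conclude as in Part 1.

For a spherical wall $\mathfrak{k}>0$ when $v\neq0$, and on tangent rays $F-B\to H(v)-\rho_0M(x,v)$ as $\varepsilon\to0$. Since $M$ is even in $v$, this limit is not identically zero on any tangent plane which is not orthogonal to the drift.
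\end{proof}

\section{BV Regularity of Steady Solutions}
\begin{theorem}[BV Regularity]\label{BV}
For every solution, degenerate or not, the derivatives below are measures and
\begin{equation}
\|\nabla_xF\|_w+\|\nabla_xQ_+(F,F)\|_w+\|w^{-2}\nabla_x\nu(F)\|_w+\int_\Gamma|\nabla_\Gamma\rho|<\infty. \label{BVbound}
\end{equation}
For the family $F_\psi$ the bound is uniform near $\psi_0$.
\end{theorem}
We treat either a single solution, or the family $F_\psi$ with $\psi$ in a compact subset of $\mathcal{U}$, and all constants below are uniform over that set. This proves the last claim, since any sequence $\psi_k\to\psi_0$ lies in such a set.

\subsection{Mollification Errors}
Write $S=Q_+(F,F)$ and $\nu=\nu(F)$. For small $h>0$ let
\[
\varpi(f)=\sup_{|z|\leq h}\iint_{x,\,x+z\in\Omega}w|f(x+z,v)-f(x,v)|\,dxdv,
\]
\[
\varpi_F=\varpi(F),\qquad\varpi_S=\varpi(S)+\varpi(w^{-2}\nu),\qquad\varpi_\rho=\inf_{\rho'\in BV(\Gamma)}\Big\{\|\rho-\rho'\|_{L^1}+h\int_\Gamma|\nabla_\Gamma\rho'|\Big\}.
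\]
We must show that these three quantities are $O(h)$. Extension by folding preserves BV, so for any $f'$,
\begin{equation}
\varpi(f)\leq2\|f-f'\|_w+Ch(\|f'\|_w+\|\nabla_xf'\|_w). \label{Kfunctional}
\end{equation}
Let $f^h$ be the mollification in $x$ of $f\circ\pi_\psi$ at the scale $ch$, with $c$ small. Let $\rho^h$ be obtained by mollifying at the scale $h$ in finitely many charts. We write $e[f]$ for either $f-f^h$ or $h\partial_if^h$, and $e[\rho]$ for either $\rho-\rho^h$ or $h\nabla_\Gamma\rho^h$. Since $\pi_\psi$ is bi-Lipschitz on each side of $\partial\Omega$, the usual estimates for mollifiers give
\begin{equation}
\|e[f]\|_w\leq C\varpi(f),\qquad\|e[\rho]\|_{L^1}\leq C(\varpi_\rho+h). \label{errors}
\end{equation}
For bounded $f$ and a fixed $\xi\in C^1_c(\R^3\times\R^3)$, we have $|\iint_{\Omega\times\R^3}e[f]\xi|\leq C_\xi h$, because $\mathbf{1}_\Omega\xi$ has bounded variation. Now let $\xi$ run over an equicontinuous bounded family with $\xi/w\to0$ uniformly as $|v|\to\infty$, where bounded means $|\xi|\leq Cw$. Such a family can be approximated in the norm $\sup|\xi|/w$ by finitely many $C^1_c$ functions. Hence for every $\eta>0$,
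\begin{equation}
\Big|\iint e[f]\,\xi\Big|\leq\eta\,\varpi(f)+C_\eta h,\qquad\text{and likewise}\qquad\Big|\int_\Gamma e[\rho]\,\xi\,dS\Big|\leq\eta\,\varpi_\rho+C_\eta h \label{weak}
\end{equation}
for an equicontinuous bounded family on $\Gamma$.

\subsection{Proof of Theorem \ref{BV}}
Let $\hat F=\T(S^h,\nu^h,H+M\rho^h)$. For $\|(\Sigma,g)\|\leq1$ let $\hat G=\T^*(\Sigma,\nu^h,g)$. Since
\[
F-\hat F=\T\big(S-S^h-F(\nu-\nu^h),\ \nu^h,\ M(\rho-\rho^h)\big),
\]
identities (\ref{green}) and (\ref{tr2}) give
\begin{equation}
\iint(F-\hat F)\Sigma+\int_\Gamma(\rho-\Phi(\hat F))g=\mathcal{R},\qquad h\iint\hat F\partial_i\Sigma+h\int_{\gamma_+}\hat FD_ig=\mathcal{R}+O(h). \label{two}
\end{equation}
In each case $\mathcal{R}$ has the form
\begin{equation}
\mathcal{R}=\pm\iint\big(e[S]-F^\sharp e[\nu]\big)\hat G+\int_\Gamma e[\rho]\cdot\Big(\int_{n\cdot v<0}M\hat G\,\ell\,dv\Big)dS, \label{R}
\end{equation}
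where $F^\sharp$ is $F$ or $\hat F$, and $\ell$ is $|n\cdot v|$ or $(n\cdot v)e_i-n_iv$. The mollified data converge locally uniformly as $h\to0$. Hence (\ref{C}) and Lemma \ref{averaging} apply along any convergent sequence $(\psi_k,h_k)$, and the equicontinuity statements below are uniform in $\psi$ and $h$.

\step{1} Take $g=0$ and the supremum over $\Sigma$ in (\ref{two}). By (\ref{Gbound}), (\ref{errors}) and (\ref{Kfunctional}),
\begin{equation}
\varpi_F\leq C(\varpi_S+\varpi_\rho+h). \label{s1}
\end{equation}

\step{2} Take $\Sigma=0$. By Part 2 of Lemma \ref{averaging}, the inner integrals in (\ref{R}) form an equicontinuous family on $\Gamma$. So (\ref{weak}) gives $|\mathcal{R}|\leq C\varpi_S+\eta\varpi_\rho+C_\eta h$. For a $C^1$ tangent field $\theta$ on $\Gamma$ with $|\theta|\leq1$ we have
\[
\sum_iD_i\theta_i=(n\cdot v)\dG\theta+\theta\cdot(v\cdot\nabla_\Gamma)n .
\]
We put $g=\theta_i$ in the second identity of (\ref{two}) and sum over $i$. This bounds $h\int_\Gamma\Phi(\hat F)\dG\theta$, and so $h\int_\Gamma|\nabla_\Gamma\Phi(\hat F)|$. The first identity bounds $\|\rho-\Phi(\hat F)\|_{L^1}$. Choosing $\rho'=\Phi(\hat F)$ and $\eta$ small, and using (\ref{s1}), we obtain
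\begin{equation}
\varpi_\rho+\varpi_F\leq C(\varpi_S+h). \label{s2}
\end{equation}

\step{3} We have $S(x)-S(y)=Q_+(F(x)+F(y),F(x)-F(y))$, and the functions $F(x,\cdot)$ lie in a compact subset of $L^1$. Hence (\ref{Pi}) gives
\begin{equation}
\varpi((1-\Pi_\beta)S)\leq C\epsilon(\beta)\varpi_F,\qquad\varpi_S\leq C\epsilon(\alpha)\varpi_F+C\varpi(\Pi_\alpha F), \label{s3}
\end{equation}
with $C$ independent of $\alpha$ and $\beta$.

\step{4} We claim that for all $\alpha,\eta>0$,
\begin{equation}
\varpi(\Pi_\alpha F)\leq\eta(\varpi_F+\varpi_S+\varpi_\rho)+C_{\alpha,\eta}h. \label{s4}
\end{equation}
Use (\ref{two}) with $g=0$ and $\Sigma=\Pi_\alpha^*\Sigma_0$, where $\Sigma_0\in C_c^1(\Omega\times\R^3)$ and $|\Sigma_0|\leq w$. By (\ref{Kfunctional}) with $f'=\Pi_\alpha\hat F$, it suffices to bound $\mathcal{R}$ by the right side of (\ref{s4}). These $\Sigma$ are equicontinuous in $v$. By Part 1 of Lemma \ref{averaging}, the maps $x\mapsto\hat G(x,\cdot)/w$ are weak-$*$ equicontinuous. We treat the three parts of (\ref{R}) in turn.

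The wall part is controlled by (\ref{weak}). Since $e[\nu]=\nu(e[F])$, the loss part equals $\iint e[F]\,\nu(F^\sharp\hat G)$. By (\ref{C}), the functions $\nu(F^\sharp\hat G)$ are equicontinuous, and they are $O(\lv)$, so (\ref{weak}) applies again. For the gain part we write
\[
\iint e[S]\,\hat G=\iint e[(1-\Pi_\beta)S]\,\hat G+\iint e[S]\,\Pi_\beta^*\hat G .
\]
The first term is at most $C\epsilon(\beta)\varpi_F$ by (\ref{errors}) and (\ref{s3}), and we fix $\beta$ small. The functions $\Pi_\beta^*\hat G$ are equicontinuous and supported in a fixed ball in $v$, so (\ref{weak}) controls the second term. This proves (\ref{s4}).

\step{5} From (\ref{s2}), (\ref{s3}) and (\ref{s4}),
\[
\varpi_S\leq C(\epsilon(\alpha)+\eta)\varpi_S+C_{\alpha,\eta}h .
\]
We fix $\alpha$ and $\eta$ small to get $\varpi_S\leq Ch$. Then (\ref{s2}) gives $\varpi_F+\varpi_\rho\leq Ch$, and (\ref{BVbound}) follows as $h\to0$. \ \rule{0.5em}{0.5em}

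\section{The Shape Derivative}
Let $\psi$ and $\psi'=\psi+\dot\psi$ lie in $\mathcal{U}$. Primes refer to $\psi'$, and we put $\psi_\tau=\psi+\tau\dot\psi$ and $\varepsilon=\|\dot\psi\|_{C^1}$. Throughout this section $I$ is the functional (\ref{I}) with the fixed data $(S,\nu,\rho)=U_\psi$, which are defined on all of $N$.

By Theorem \ref{BV} the mollifications of these data satisfy the assumptions of Lemma \ref{transportlip} in every $\Omega_\tau$, with a uniform $\Lambda$. We integrate (\ref{Ilip}) in $\tau$, remove the mollification by (\ref{C}), and approximate $g$ uniformly by $C^1$ functions. This gives
\begin{equation}
|I(\Omega')-I(\Omega)|\leq C\varepsilon\|(\Sigma,g)\|\qquad\text{for all }(\Sigma,g)\in\mathcal{Z}. \label{Idiff}
\end{equation}
On $\Gamma$ we have $j\cdot n=0$ by (\ref{bc}). So the first estimate of (\ref{Ilip}) at $\tau=0$ shows in the same way that
\begin{equation}
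\int_\Gamma|\dG(\delta j)|\leq C\varepsilon. \label{divj}
\end{equation}

\subsection{Lipschitz Dependence}
\begin{proof}[Proof of (\ref{lip})]
In $\Omega'$ let $\bar F=F\circ\pi_\psi$ and $\tilde F=\T(S,\nu,H+M\rho)$, and define
\[
f=F'-\bar F,\qquad e=\tilde F-\bar F,\qquad r=\Phi(\tilde F)-\rho\ \text{ on }\Gamma' .
\]
Since $\Phi(F)=\rho$ on $\Gamma$,
\begin{equation}
\iint_{\Omega'}e\Sigma+\int_{\Gamma'}rg=I(\Omega')-I(\Omega)-\Big(\iint_{\Omega'}-\iint_\Omega\Big)\bar F\Sigma. \label{er}
\end{equation}
The symmetric difference of $\Omega$ and $\Omega'$ has volume $O(\varepsilon)$, so (\ref{Idiff}) gives $\|e\|_w+\|r\|_{L^1}\leq C\varepsilon$.

We have $v\cdot\nabla_x\tilde F=Q(\bar F,\bar F)-\nu e$ and $Q(F',F')-Q(\bar F,\bar F)=K'f-\nu'f-Q(f,f)$. Hence $d=F'-\tilde F=f-e$ solves
\[
v\cdot\nabla_xd+\nu'd=K'd+K'e-\nu(f)e-Q(f,f),\qquad d|_{\gamma_-}=M(\Phi(d)+r).
\]
Let $(G',g',\lambda')$ solve (\ref{adjoint}) in $\Omega'$, with $(\Sigma',g')=(1-A^*_{\psi'})^{-1}(\varphi,0)$. Thus $\Sigma'=K'^*G'+\varphi-\lambda'$ in $\Omega'$. We apply (\ref{green}) to $d$ and $G'$ and add $\iint e(\varphi-\lambda')$, which gives the exact identity
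\begin{equation}
\iint_{\Omega'}f(\varphi-\lambda')=\iint_{\Omega'}e\Sigma'+\int_{\Gamma'}rg'-\iint_{\Omega'}G'\big(\nu(f)e+Q(f,f)\big). \label{exact}
\end{equation}
Let $|\varphi|\leq w$. By Lemma \ref{adjointlemma}, (\ref{Gbound}) and (\ref{bilinear}), the last integral is at most
\begin{equation}
C\sigma(\|e\|_w+\|f\|_w),\qquad\sigma=\sup_{x\in\Omega'}\int w|f(x,v)|\,dv. \label{remainder}
\end{equation}
By the continuity proved in Section 4.1, $\sigma$ is small when $\mathcal{U}$ is small, and $\sigma\to0$ as $\psi'\to\psi$. If $\kappa=0$ then $\lambda'=0$. If $\kappa=1$ then $|\iint_{\Omega'}f|=|m-\iint_{\Omega'}\bar F|\leq C\varepsilon$. Taking the supremum over $\varphi$ in (\ref{exact}), we obtain $\|f\|_w\leq C\varepsilon+\frac12\|f\|_w$. This proves (\ref{lip}) and completes the proof of Theorem \ref{lipschitz}.
\end{proof}

\subsection{Hadamard Formula}
\begin{proof}[Proof of Theorem \ref{hadamard}]
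Fix $\psi$ and $\varphi$, and let $\varepsilon_2=\|\dot\psi\|_{C^2}\to0$.

\step{1} Either $\lambda'=0$ or $F$ and $F'$ have the same mass. Hence
\[
J_\varphi(\psi')-J_\varphi(\psi)=\iint_{\Omega'}f(\varphi-\lambda')+\Big(\iint_{\Omega'}-\iint_\Omega\Big)\bar F(\varphi-\lambda').
\]
We insert (\ref{exact}) and (\ref{er}). The remainder (\ref{remainder}) is $o(\varepsilon_2)$. By Lemma \ref{adjointlemma}, $(\Sigma',g')$ converges in $\mathcal{Z}$ to the adjoint pair $(\Sigma,g)$ at $\psi$. By (\ref{Idiff}) we may replace it by its limit, so
\begin{equation}
J_\varphi(\psi')-J_\varphi(\psi)=I(\Omega')-I(\Omega)+\int_\gamma\delta F(\varphi-\lambda-\Sigma)+o(\varepsilon_2), \label{expansion}
\end{equation}
where $I$ is taken with $(\Sigma,g)$. Here we used that $\int\bar F(\varphi-\lambda-\Sigma)dv$ is continuous on $N$.

\step{2} Choose $g_\eta\in C^1(\Gamma)$ with $|g-g_\eta|\leq\eta$, and let $I_\eta$ and $G_\eta$ correspond to $(\Sigma,g_\eta)$. By (\ref{Idiff}), this changes $I(\Omega')-I(\Omega)$ by at most $C\eta\varepsilon_2$. We integrate (\ref{dI}) in $\tau$ for the mollified data and remove the mollification. The only derivative of these data in (\ref{dI}) is $\nabla\rho^h$. It converges weak-$*$ as a measure, while its coefficient $\int_{n\cdot v<0}M(G_\eta-g_\eta)v\,dv$ is continuous and converges uniformly by (\ref{C}). Therefore
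\[
I_\eta(\Omega')-I_\eta(\Omega)=\int_0^1\int\dot\psi\,d\mu_{\psi_\tau}\,d\tau,
\]
where $\mu_{\psi_\tau}$ is the measure on $\partial\Omega_\tau$ defined by the right side of (\ref{dI}).

These measures are bounded, and they converge weak-$*$ to $\mu_\psi$ as $\psi_\tau\to\psi$. Indeed, in the coordinate $p$ the term with $\nabla\rho$ is a fixed measure times a uniformly convergent coefficient. The other terms converge by (\ref{C}) and Part 2 of Lemma \ref{exit}. The functions $\dot\psi/\varepsilon_2$ lie in a compact subset of $C^0(\DD)$, so
\[
I_\eta(\Omega')-I_\eta(\Omega)=\int\dot\psi\,d\mu_\psi+o(\varepsilon_2).
\]

\step{3} At $\psi$ we have $S-\nu F=Q(F,F)$ and $\int_\gamma\delta Fv\cdot\nabla g_\eta=-\int_\Gamma g_\eta\dG(\delta j)$. By (\ref{divj}), (\ref{BVbound}) and (\ref{Gbound}), we may now replace $(G_\eta,g_\eta)$ by $(G,g)$ with an error $C\eta\varepsilon_2$. The boundary condition in (\ref{adjoint}) says that $j^*\cdot n=0$, so only $\nabla_\Gamma\rho$ appears. We substitute in (\ref{expansion}), where the terms $F\Sigma$ cancel. Since $\eta$ is arbitrary, $J_\varphi$ is Fr\'echet differentiable with derivative (\ref{formula}).

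\step{4} Let $\psi_k\to\psi$ and fix $\dot\psi$. In the coordinate $p$, the functions $\rho_k,g_k,j_k,j^*_k$ converge uniformly. The measures $\nabla_\Gamma\rho_k$ and $\dG(\delta_kj_k)$ are bounded, so they converge weak-$*$. The other terms of (\ref{formula}) converge by (\ref{C}) and Lemma \ref{exit}. Thus $J_\varphi'(\psi_k)\dot\psi\to J_\varphi'(\psi)\dot\psi$. By (\ref{lip}) we have $|J'_\varphi(\psi_k)\dot\psi|\leq C\|\dot\psi\|_{C^1}$, and the unit ball of $C^2$ is precompact in $C^1$. The convergence is therefore uniform on that ball, and $J_\varphi$ is $C^1$.
\end{proof}

\subsection{Singular Part}
\begin{proof}[Proof of Theorem \ref{singular}]
Let $\zeta_k=\max\{0,1-k\operatorname{dist}(\cdot,\GG)\}$ and $\varphi_k=\zeta_k\varphi$, so that $J'_{\varphi_k}(\psi)\dot\psi\to\int_\GG\varphi\,d\dot F$. Put $G_k^0=\T^*(\varphi_k,\nu,0)$.

The functions $x\mapsto\int\T^*(|\varphi_k|,\nu,0)\,dv$ are continuous on $\bar\Omega$. By Part 1 of Lemma \ref{exit} they decrease to $0$ at every point, and by Dini's theorem the convergence is uniform. With (\ref{Kstar}) this gives $A_\psi^*(\varphi_k,0)\to0$ in $\mathcal{Z}$. Hence the adjoint pair of $\varphi_k$ satisfies
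\[
(\Sigma_k,g_k)-(\varphi_k,0)=(1-A_\psi^*)^{-1}A^*_\psi(\varphi_k,0)\to0 .
\]
In (\ref{formula}) we may therefore replace $(G_k,g_k,\lambda_k)$ by $(G_k^0,0,0)$. All integrals over three dimensional sets of velocities then tend to $0$. On tangent rays $\zeta_k=1$, so the last term equals the right side of (\ref{sing}).

The map $(x,v,t)\mapsto(x+tv,v)$ is injective for $(x,v)\in\gamma_0$ and $0<t<\tf$, so no cancellation occurs in (\ref{sing}). Under the stated hypothesis, $|\dot F|$ gives positive mass to the null set $\GG\cap(\Omega\times\R^3)$. If the difference quotients converged in $L^1_{loc}$, or were bounded in $L^p_{loc}$ with $p>1$, their weak limit $\dot F$ would be absolutely continuous in $\Omega\times\R^3$. This is a contradiction.
\end{proof}

\end{document}
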